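# Symmetry blocks and exact Wigner-Dyson statistics of Bose-Hubbard models with any number of bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical spectra of small two-dimensional Bose-Hubbard lattices look more regular when bonds are added. We study the role of the bonds rigorously, for every connected lattice with $L$ sites and $N\ge 36L^2$ bosons. The only symmetries valid for all $U/J$ are combinations of automorphisms of the bond graph. Hopping and interaction generate the full special unitary algebra in each symmetry block. The order $L^2$ of the threshold is optimal. Consequently, arbitrarily weak random pulses of $U/J$ produce, in the limit of long sequences, exact Wigner-Dyson statistics in every real block, even at maximal connectivity. The number variance of merged blocks is found in closed form and tends to the Poisson law on large fully connected lattices. The symmetry results concern the static model, while the level statistics are proved for the pulsed model only.

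## I. Introduction

Cold atoms in optical lattices realize Bose-Hubbard models (BHMs) whose geometry can be designed and whose ratio $U/J$ can be varied in time [1]. Their spectral statistics are a standard diagnostic of many-body quantum chaos.

For chains, Wigner-Dyson statistics are supported by numerics [2–4] and by semiclassical arguments [5]. Fischer, Hoffmann and Wimberger [6] extended the numerical analysis to two-dimensional lattices of up to nine sites. They found the most regular spectra at maximal connectivity and related this to mean-field behavior. Any such conclusion depends on knowing all symmetries, because superposed chaotic blocks imitate a regular spectrum [7]. An unexpected symmetry of this kind does occur in a driven BHM [8].

Rigorous results are more limited. The Bose-Hubbard chain has no nontrivial local conserved quantities [9]. This leaves open nonlocal symmetries and highly connected lattices. Parameter-independent symmetries [10] and commutant algebras [11] have been analyzed for fermionic Hubbard models. Controllability is known for two wells with an adjustable tilt [12] and for bosons with superlattice controls [13]. For globally controlled qubit graphs, the expectation that automorphisms are the only obstruction to controllability is false [14].

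In this paper we settle the symmetry and controllability questions for the uniform BHM on all connected lattices above an explicit particle number, with $U/J$ as the only control. We then derive exact level statistics under random modulation. Two ingredients come from earlier work. The use of two copies of a system to determine its Lie algebra is due to Zeier and Zimborás [17]. The idea that random driving of a controllable system yields Haar-distributed evolutions appears in Refs. [15,16]. The new work is the determination of all symmetries of the two-copy BHM.

Section II defines the models and the spectral measures. Section III states and proves the results, and Sec. IV discusses their scope.

## II. Bose-Hubbard models on arbitrary lattices

A lattice is a connected graph with $L\ge2$ sites and adjacency matrix $A$. This includes all two-dimensional lattices, with any diagonal bonds and with open or periodic boundary conditions. On the $N$-particle space $\mathcal H$ we consider

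$$H=-JT+UV,\qquad T=\sum_{j,k}A_{jk}a_j^\dagger a_k,\qquad V=\tfrac12\sum_k n_k(n_k-1).\tag{1}$$

We identify Fock states with their occupation vectors, and $e_k$ denotes one particle at site $k$. The *support* of a vector or subspace is the set of Fock states occurring in it.

### A. Symmetries

Let $\Gamma$ be the group of all site permutations that preserve the bonds. Its irreducible representations $E_\lambda$ give the decomposition

$$\mathcal H=\bigoplus_\lambda E_\lambda\otimes M_\lambda,\qquad d_\lambda=\dim M_\lambda .$$

The Hamiltonian acts on the *blocks* $M_\lambda$. We call a block *real* if $E_\lambda$ can be written with real matrices. Then $T$ and $V$ are real symmetric in a suitable orthonormal basis of $M_\lambda$. All blocks are real for dihedral and symmetric groups and their products.

Let $\mathfrak g$ be the complex Lie algebra generated by $T$ and $V$. It is closed under $\dagger$. Every operator decomposes as $X=\sum_mX_m$, where $X_m$ changes $V$ by the integer $m$. If $X\in\mathfrak g$, then $X_m\in\mathfrak g$, because $X_m$ is a polynomial in $\operatorname{ad}V$ applied to $X$. A hop from site $k$ to site $j$ belongs to $T_m$ with

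$$m=n_j-n_k+1,\tag{2}$$

where the occupations are taken before the hop.

### B. Spectral measures

Fix $J\neq0$. Draw pulses $(U_j,\tau_j)$, $j=1,\dots,K$, independently from a distribution whose support contains an open rectangle with $\tau>0$. The rectangle may be arbitrarily small. One driving period consists of this sequence followed by its mirror image, so the Floquet operator is

$$F=W^{\mathsf T}W,\qquad W=e^{-i\tau_KH(U_K)}\cdots e^{-i\tau_1H(U_1)}.\tag{3}$$

The reference ensemble is the circular orthogonal ensemble (COE). It consists of the matrices $C=\Omega^{\mathsf T}\Omega$ with $\Omega$ Haar distributed in $U(d)$.

For a spectrum of $d$ eigenphases, the number variance $\Sigma^2(\ell)$ is the variance of the number of levels in an arc of length $2\pi\ell/d$. We average over the position of the arc and over the pulses. Parseval's identity gives

$$\Sigma^2(\ell)=\frac2{\pi^2}\sum_{t\ge1}\frac{\sin^2(\pi t\ell/d)}{t^2}\,\big\langle|\operatorname{tr}F^t|^2\big\rangle .\tag{4}$$

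We use two standard facts about the COE [18,19]. First, $\langle|\operatorname{tr}C^t|^2\rangle\le2d$ for all $t\ge1$. Second, as $d\to\infty$, its number variance tends locally uniformly to

$$\Sigma^2_{\rm WD}(\ell)=\ell-2\int_0^\ell(\ell-s)Y_2(s)\,ds,\tag{5}$$

where the cluster function satisfies $|Y_2|\le1$. Poisson spectra have $\Sigma^2(\ell)=\ell$.

## III. Spectral analysis

### A. Main results

**Theorem 1.** *For every connected lattice and every $N\ge36L^2$:*

*(i) An operator that commutes with $H$ for all $U/J$ is a linear combination of elements of $\Gamma$.*

*(ii) Every $d_\lambda$ is at least 2, and $\mathfrak g\supseteq\bigoplus_\lambda\mathfrak{sl}(M_\lambda)$.*

*On the complete graph with $L\ge23$, statement (i) fails at $N=82+\binom{L-22}{2}$. Hence the order $L^2$ cannot be improved.*

No locality is assumed in (i). The theorem shows that the static blocks cannot be split further, or identified with each other, by any transformation independent of $U/J$.

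**Theorem 2.** *Let $N\ge36L^2$, and let $\Lambda$ be a nonempty set of real blocks.*

*(i) As $K\to\infty$, the blocks $F_\lambda$, $\lambda\in\Lambda$, converge jointly in distribution to $e^{i\theta_\lambda}\Omega_\lambda^{\mathsf T}\Omega_\lambda$. The $\Omega_\lambda$ are Haar distributed in $SU(d_\lambda)$ and independent of each other and of the phases $\theta_\lambda$. Up to a rigid rotation, each block therefore has exactly the COE eigenphase distribution.*

*(ii) If the spectra of these blocks are merged, with each block counted once, then*

$$\lim_{N\to\infty}\lim_{K\to\infty}\Sigma^2(\ell)=\sum_{\lambda\in\Lambda}\Sigma^2_{\rm WD}(w_\lambda\ell),\qquad w_\lambda=\frac{\dim E_\lambda}{\sum_{\lambda'\in\Lambda}\dim E_{\lambda'}} .\tag{6}$$

For the proof of Theorem 1 we let $\mathfrak g$ act on $\mathcal H\otimes\mathcal H$ by $\hat X=X\otimes1+1\otimes X$. We construct one Fock state that generates this whole space. We then show that any symmetry acts on that state like a combination of lattice automorphisms and the exchange of the copies. Throughout Secs. III B–D we assume $N\ge36L^2$.

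### B. Gathering the particles on one site

Single out a site $i$. A prime denotes the restriction of $A$, $T$ or $V$ to the other $L-1$ sites, and $\chi$ is the indicator function of the neighbors of $i$. For a function $f\geq0$ on those sites, put

$$b(f)=\sum_kf_ka_k=\sum_{s\ge1}b_s(f),\qquad b_s(f)=\sqrt s\sum_kf_k\,|s-1\rangle\langle s|_k ,$$

with $b_s=0$ for $s\le0$. We have $[b(f),T']=b(A'f)$. Sorting this identity by the change of $V'$ gives

$$b_s(A'f)=\sum_{s'\ge1}\big[b_{s'}(f),T'_{s'-s}\big].\tag{7}$$

Since the lattice is connected, $f^\star=(1+A')^L\chi$ is strictly positive on all sites other than $i$.

**Lemma 1.** *Let $f$ be nonzero on exactly $h$ sites, and suppose $b_s(f)\psi=0$ for all $s$. In every Fock state of $\psi$, these sites hold at most $h-1$ particles each and at most $h(h-1)/2$ in total. The same holds if $\psi$ has an auxiliary tensor factor.*

*Proof.* Let $p$ be in the support of $\psi$, with $p_k=s\ge1$ and $f_k\neq0$. It contributes to the coefficient of $p-e_k$ in $b_s(f)\psi$. This contribution can cancel only if another site $k'$ with $f_{k'}\ne0$ has $p_{k'}=s-1$. Thus the occupations of the $h$ sites form a set of consecutive integers starting at 0. ∎

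Put $c=(L-1)(L-2)/2$ and $r_0=c+L+1\le L^2$.

**Lemma 2.** *Let $\mathcal S$ be a finite-dimensional auxiliary space with arbitrary operators $D_m$. Let $Z\ne0$ be a subspace of $\mathcal H\otimes\mathcal S$, invariant under $T_m+D_m$ for all $m\le m_0$. Let $\mu_i$ be the largest value of $n_i$ in its support. Write $\psi_\nu$ for the component of $\psi$ with $n_i=\nu$, and put $Y=\{\psi_{\mu_i}:\psi\in Z\}$.*

*(a) If $2L\le\mu_i\le m_0$, then $Y$ is invariant under $T'_m+D_m$ for $m\le\mu_i-L-1$, and $\mu_i\ge N-c$.*

*(b) If $m_0\ge N-r_0$, then $\mu_i\ge N-r_0$ for every site $i$.*

*Proof.* (a) Write $\mu=\mu_i$. By Eq. (2),

$$[(T_m+D_m)\psi]_\nu=(T'_m+D_m)\psi_\nu+\sqrt\nu\,b_{\nu-m}(\chi)\psi_{\nu-1}+\sqrt{\nu+1}\,b_{\nu+1+m}(\chi)^\dagger\psi_{\nu+1}.\tag{8}$$

For $\psi\in Z$, $\nu=\mu+1$ and $m\le\mu$, the left side vanishes. Hence $b_s(\chi)Y=0$ for all $s$. By Lemma 1, the neighbors of $i$ have occupations at most $L-2$ in $Y$.

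Next take $\nu=\mu$ and $m\le\mu-L-1$. The left side of Eq. (8) lies in $Y$, and the last term is zero. In the first term on the right, all neighbors have occupations at most $L-1$. In every Fock state of the middle term, some neighbor has occupation $\mu-m-1\ge L$. The middle term therefore vanishes, which proves the invariance of $Y$.

Now suppose that $b_s(f)Y=0$ for all $s$. For $y\in Y$, Eq. (7) gives

$$b_s(A'f)y=\sum_{s'}b_{s'}(f)\,T'_{s'-s}\,y .$$

Terms with $s'\ge L$ vanish. Indeed, by Lemma 1, the occupations where $f\neq0$ are at most $L-1$ after one hop. For $s'\le L-1$, the index $m=s'-s$ is at most $\mu-L-1$. Then $(T'_m+D_m)y$ lies in $Y$ and is annihilated by $b_{s'}(f)$. The vector $D_my$ is also annihilated, since $D_m$ commutes with $b_{s'}(f)$. So these terms vanish too, and $b_s(A'f)Y=0$.

By induction, $b_s(f^\star)Y=0$ for all $s$. Lemma 1 then gives $N-\mu\le c$.

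(b) If $\mu_i\ge2L$, then $\mu_i\ge N-r_0$, either because $\mu_i>m_0$ or by (a). Some site has $\mu_i\ge N/L\ge2L$. By connectedness, it suffices to show that $\mu_i\ge N-r_0$ implies $\mu_j\ge2L$ for each neighbor $j$ of $i$.

Suppose instead that $\mu_j<2L$. Among the support states with $n_i+n_j\ge N-r_0$, choose $p$ with the largest $p_j$. Put $q=p+e_j-e_i$. This state is not in the support, and $N-q_i\le r_0+2L\le N/3$. The hop $p\to q$ has $m=q_j-q_i-1<-N/3$.

Any hop from $l$ to $k$ that ends in $q$ changes $V$ by $q_k-q_l-1\ge-q_l$. It can therefore have this value of $m$ only if $l=i$. Its initial state is then $q+e_i-e_k$. For $k\ne j$, that state is not in the support, by the choice of $p$. Thus, for $\psi\in Z$,

$$\langle q|(T_m+D_m)\psi\rangle=\langle q|T|p\rangle\langle p|\psi\rangle .$$

This is nonzero for some $\psi$, contradicting the invariance of $Z$. ∎

**Corollary.** *Every nonzero $\hat{\mathfrak g}$-invariant subspace of $\mathcal H\otimes\mathcal H$ has a support state with at most $L^2$ particles, counted over both copies, away from site 1.*

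*Proof.* Apply (b) and then (a) to the first copy, with $i=1$ and $m_0=N$. The resulting space $Y$ has at most $c$ particles of that copy away from site 1. It is invariant under $T'_m\otimes1+1\otimes T_m$ for $m\le N-r_0$. Now apply (b) to the second copy in $Y$, treating the first as auxiliary. The total is at most $c+r_0=L^2-2L+3\le L^2$. ∎

### C. A state that generates the two-copy space

Put $R=12L^2-2$. If $n_i\ge N-R$, we call site $i$ the *reservoir*. We call $n_i-n_k$ the *gap* of site $k\ne i$. Let $\mathcal H_r$ be the span of the states with $n_i=N-r$.

**Lemma 3.** *There is an $X\in\mathfrak g$ such that, for every site $i$ and every $r\le R$, one has $X=a_i^\dagger b(f^\star)$ and $X^\dagger=a_ib(f^\star)^\dagger$ on $\mathcal H_r$.*

*Proof.* Define $T^+=\sum_{m>R}T_m$ and $T^0=\sum_{|m|\le R}T_m$. For $r\le R+1$, Eq. (2) shows the following:

- Hops avoiding $i$ have $|m|\le R$.
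- Hops onto $i$ have $m\ge N-2r+1>R$.
- Hops off $i$ have $m\le2r-N+1<-R$.

On these spaces, therefore, $T^0=T'$, $T^+=a_i^\dagger b(\chi)$ and $(T^+)^\dagger=a_ib(\chi)^\dagger$. Take $X=(1-\operatorname{ad}T^0)^LT^+$ and use $[b(f),T']=b(A'f)$. ∎

Thus $X_m$ moves a particle into the reservoir from any occupied site with gap $m-1$, adjacent to it or not. The adjoint $(X_m)^\dagger$, written $X_m^\dagger$ below, moves a particle from the reservoir to any site with gap $m+1$. That site then has gap $m-1$.

Abbreviate $b_s=b_s(f^\star)$. As maps between $\mathcal H_r$ and $\mathcal H_{r-1}$, the operators $b_s$ and $b_s^\dagger$ are nonzero multiples of $X_m$ and $X_m^\dagger$ with $m=N-r-s+1$.

Define two Fock states with the reservoir at site 1 by

$$u_k=L+4(k-2),\qquad v_k=u_k+4,\qquad k=2,\dots,L.\tag{9}$$

They have $r_u=(L-1)(3L-4)$ and $r_v=3L(L-1)$ particles outside the reservoir. With $g_0=N-3L^2+2L$, all gaps of $u$ are at least $g_0+4$, and all gaps of $v$ are at most $g_0-4$.

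**Lemma 4.** *The smallest $\hat{\mathfrak g}$-invariant subspace $\mathcal W$ containing $x=u\otimes v$ is $\mathcal H\otimes\mathcal H$.*

*Proof.* Take $i=1$. Let $\mathcal B$ be the span of the states with $n_k\le L-2$ for all $k\ge2$. We need two observations.

First, for $s'<s$,

$$[b_{s'+1},[b_{s'+2},\dots,[b_{s-1},b_s]\dots]]=\sqrt{s!/s'!}\,\sum_k(f^\star_k)^{s-s'}|s'\rangle\langle s|_k .\tag{10}$$

The numbers $u_2,\dots,u_L$ are distinct and exceed $L-2$. Applying Eq. (10) successively with $s=u_2,\dots,u_L$ therefore changes one site at a time. In this way $u$ can be turned into a nonzero multiple of any Fock state of $\mathcal B$. The same holds for $v$.

Second, by Lemma 1, the common kernel of the $b_s$ in $\mathcal H_r$ lies in $\mathcal B$. Taking orthogonal complements gives

$$\mathcal H_r=(\mathcal B\cap\mathcal H_r)+\sum_{s=1}^rb_s^\dagger\mathcal H_{r-1}.\tag{11}$$

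*Step 1.* For $m\ge g_0$, both $X_m$ and $X_m^\dagger$ annihilate $v$. Hence $b_s$ and $b_s^\dagger$ can be applied to the first copy alone whenever $r+s\le3L^2-2L+1$. The descent from $u$ needs only $r+s\le r_u+u_L=3L^2-2L-4$. Equation (11) with $r\le L^2$ needs only $r+s\le2L^2$. Both are allowed, so

$$\mathcal K\otimes v\subseteq\mathcal W,\qquad \mathcal K=\bigoplus_{r\le L^2}\mathcal H_r .$$

*Step 2.* Each $X_m$ preserves $\mathcal K$, and

$$\eta\otimes X_m\phi=\hat X_m(\eta\otimes\phi)-X_m\eta\otimes\phi .$$

The space $\{\phi:\mathcal K\otimes\phi\subseteq\mathcal W\}$ is therefore invariant under all $X_m$. It contains $v$, so it contains $\mathcal B$.

*Step 3.* We show by induction on $r'$ that $\mathcal H_r\otimes\mathcal H_{r'}\subseteq\mathcal W$ whenever $r+r'\le L^2$. The case $r'=0$ follows from Step 2. For $r'\ge1$, decompose $\mathcal H_{r'}$ by Eq. (11). The part in $\mathcal B$ is covered by Step 2. For $\eta\in\mathcal H_r$ and $\phi\in\mathcal H_{r'-1}$, we have

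$$\eta\otimes X_m^\dagger\phi=\hat X_m^\dagger(\eta\otimes\phi)-X_m^\dagger\eta\otimes\phi .$$

This lies in $\mathcal W$ by the induction hypothesis for $(r,r'-1)$ and $(r+1,r'-1)$.

Finally, $\mathcal W^\perp$ is invariant because $\mathfrak g$ is closed under $\dagger$. By Step 3 and the Corollary, it is zero. ∎

### D. Symmetries of two copies

Let $\mathcal P$ be the group generated by arbitrary site permutations in each copy and by the exchange of the copies. Let $\hat\Gamma\subseteq\mathcal P$ be the subgroup generated by $\Gamma\times\Gamma$ and the exchange.

**Lemma 5.** *Every operator $Q$ commuting with $\hat{\mathfrak g}$ is a linear combination of elements of $\hat\Gamma$.*

*Proof. Step 1.* Let $z$ be $x$, or a state one hop away from $x$, or the image of such a state under $\mathcal P$. We show that the support of $Qz$ lies in $\mathcal Pz$. By Eq. (9), the state $z$ has the following properties:

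- All sites are occupied, and at most $r_u+r_v+1\le R/2$ particles are outside the two reservoirs.
- Gaps within one copy differ by at least 2.
- Every gap of one copy exceeds every gap of the other by at least 3.

Let $y$ be in the support of $Qz$. Since $Q$ commutes with $\hat V$, the states $y$ and $z$ have the same total $\sum n_k^2$, which is at least $2N^2-NR$. Each copy of $y$ thus has

$$N^2-NR\le\sum_kn_k^2\le N\max_kn_k .$$

So each copy of $y$ has a reservoir, and Lemma 3 applies.

Let $g$ be a gap of $z$, and put $m=g+1$. The operator $\hat X_m$ takes a particle from the unique site with gap $g$. Afterwards that site is the only one with gap $g+2$. Hence $\hat X_m^\dagger\hat X_mz$ is a nonzero multiple of $z$. It follows that $Qz$ is a multiple of $\hat X_m^\dagger\hat X_mQz$, and so $y$ has a site with gap $g$. Since $z$ has $2(L-1)$ distinct gaps, these are exactly the gaps of $y$.

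It remains to see how they are divided between the copies. For one copy with gaps $g_k$ and $\sigma=\sum g_k$, the reservoir holds $(N+\sigma)/L$ particles, and

$$\sum_kn_k^2=\frac{N^2-\sigma^2}{L}+\sum_kg_k^2 .$$

Therefore $y$ and $z$ have the same $\sigma_1+\sigma_2$ and the same $\sigma_1^2+\sigma_2^2$. They thus have the same unordered pair $\{\sigma_1,\sigma_2\}$. The larger member is the sum of the $L-1$ largest gaps, and no other choice of $L-1$ gaps attains it. The division is therefore that of $z$, up to exchange. This gives $y\in\mathcal Pz$.

*Step 2.* Let $y=\pi x$, with $\pi\in\mathcal P$, be in the support of $Qx$. We show that $\pi\in\hat\Gamma$. The occupations within each copy of $x$ differ by at least 4, and so do the two reservoir occupations. Consequently:

(∗) If $\rho\in\mathcal P$ and $\rho x$ differs from $x$ by at most 2 at every site, then $\rho=1$.

Choose any bond in either copy, and let $x'$ arise from $x$ by a hop along it. Consider

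$$\langle y|Q\hat T|x'\rangle=\sum_z\langle y|Q|z\rangle\langle z|\hat T|x'\rangle .$$

Step 1, applied to $Q^\dagger$ and $y$, restricts the sum to $z\in\mathcal Px$. Contributing states are within two hops of $x$, so (∗) leaves only $z=x$. The matrix element is therefore nonzero.

It also equals $\langle y|\hat TQ|x'\rangle$. By Step 1, some state $\pi'x'$ with $\pi'\in\mathcal P$ is then one hop away from $\pi x$. The state $\pi^{-1}\pi'x$ differs from $x$ by at most 2 at every site, so $\pi'=\pi$ by (∗). Thus $\pi$ maps the chosen bond to a bond. The bond was arbitrary, so $\pi\in\hat\Gamma$.

*Step 3.* We now have $Qx=\sum_{\pi\in\hat\Gamma}\kappa_\pi\,\pi x$ for some coefficients $\kappa_\pi$. The operator $Q-\sum_\pi\kappa_\pi\pi$ commutes with $\hat{\mathfrak g}$ and annihilates $x$. It vanishes by Lemma 4. ∎

### E. Proof of Theorem 1

The first step is the two-copy argument of Ref. [17], which we include for completeness. Let $\mathfrak a=\bigoplus_\lambda\mathfrak{gl}(M_\lambda)$ be the algebra of all operators commuting with $\Gamma$. By Lemma 5, every operator commuting with $\hat{\mathfrak g}$ also commutes with $\hat{\mathfrak a}$.

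Operators on $\mathcal H\otimes\mathcal H$ and linear maps on $\operatorname{End}\mathcal H$ are both tensors in $\mathcal H\otimes\mathcal H\otimes\mathcal H^*\otimes\mathcal H^*$, with the same action of $\mathfrak{gl}(\mathcal H)$. Hence every linear map on $\operatorname{End}\mathcal H$ that commutes with $\operatorname{ad}\mathfrak g$ also commutes with $\operatorname{ad}\mathfrak a$. The Hilbert-Schmidt projection onto $\mathfrak g$ is such a map, because $\mathfrak g$ is closed under $\dagger$. Therefore $[\mathfrak a,\mathfrak g]\subseteq\mathfrak g$.

The states $u$ and $v$ each have pairwise distinct occupations. Each of their $\Gamma$-orbits thus spans a regular representation, which contains every $E_\lambda$. The two orbits have different values of $V$. So $d_\lambda\ge2$, and $V$ is not a scalar on any block.

It follows that $[\mathfrak{sl}(M_\lambda),V]$ is a nonzero subset of $\mathfrak g\cap\mathfrak{sl}(M_\lambda)$. This intersection is an ideal of the simple algebra $\mathfrak{sl}(M_\lambda)$, so it is the whole algebra. This proves (ii). By Schur's lemma, the commutant of $\mathfrak g$ is then $\bigoplus_\lambda\operatorname{End}E_\lambda$, which is the span of $\Gamma$. This proves (i).

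For the last assertion, represent $a_k^\dagger$ by a variable $\xi_k$ and $a_k$ by $\partial_k$. On the complete graph,

$$T=\Big(\sum_k\xi_k\Big)\Big(\sum_k\partial_k\Big)-N .$$

Divide the sites into groups of sizes $h_1,h_2,\dots$, and let $\psi$ be the product of the Vandermonde determinants of the groups. It is annihilated by $\sum_k\partial_k$. Each of its monomials has the exponents $0,\dots,h_j-1$ in group $j$. Hence

$$N=\sum_j\binom{h_j}2,\qquad T\psi=-N\psi,\qquad V\psi=\sum_j\binom{h_j}3\,\psi .$$

By Specht's theorem [20], $\psi$ generates the irreducible representation of $S_L$ whose Young diagram has the column lengths $h_j$.

Let $\psi$ and $\psi'$ correspond to the sizes $(4,7,11,L-22)$ and $(1,2,9,10,L-22)$. Both have $N=82+\binom{L-22}2$ and $V=204+\binom{L-22}3$. Thus $|\psi\rangle\langle\psi'|$ commutes with $T$ and $V$. It connects inequivalent representations, so it is not in the span of $\Gamma$. ∎

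### F. Proof of Theorem 2

(i) Let $\mathcal G$ be the compact group obtained as the closure of the group generated by all $e^{i(\alpha T+\beta V)}$ with $\alpha,\beta\in\mathbb R$. The real Lie algebra generated by $iT$ and $iV$ is the anti-Hermitian part of $\mathfrak g$. By Theorem 1, $\mathcal G$ therefore contains $\prod_\lambda SU(M_\lambda)$.

We use the Kawada-Itô theorem [21]. It says that products of independent, identically distributed elements of a compact metrizable group converge in distribution to Haar measure, provided their support lies in no coset of a proper closed subgroup.

Suppose the single-pulse evolutions lie in a coset of a closed subgroup $\mathcal G_0$. Then the real-analytic map

$$(\alpha,\beta)\mapsto e^{i(\alpha T+\beta V)}\mathcal G_0\in\mathcal G/\mathcal G_0$$

is constant on an open set, and hence everywhere. Its value at the origin is $\mathcal G_0$. So $\mathcal G_0$ contains all generators and equals $\mathcal G$. Thus $W$ converges to Haar measure on $\mathcal G$.

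This measure is unchanged when each block is multiplied by an independent Haar element of $SU(M_\lambda)$. The limiting blocks can therefore be written as $W_\lambda=e^{i\theta_\lambda/2}\Omega_\lambda$, with the stated independence. On a real block, the mirrored sequence acts as $W_\lambda^{\mathsf T}$, which gives the formula for $F_\lambda$. Finally, multiplying $\Omega_\lambda$ by an independent uniform phase gives Haar measure on $U(d_\lambda)$. This proves the COE statement.

(ii) A nontrivial site permutation fixes $O(N^{L-2})$ Fock states, whereas $\dim\mathcal H$ is of order $N^{L-1}$. The character formula for multiplicities then gives

$$d_\lambda\sim\frac{\dim E_\lambda}{|\Gamma|}\dim\mathcal H .$$

With $d=\sum_{\lambda\in\Lambda} d_\lambda$, we obtain $d_\lambda/d\to w_\lambda$.

Insert $\operatorname{tr}F^t=\sum_{\lambda\in\Lambda}\operatorname{tr}F_\lambda^t$ into Eq. (4). The limit $K\to\infty$ can be taken term by term, since $|\operatorname{tr}F^t|\le d$. The diagonal term of block $\lambda$ is the COE number variance at $\ell d_\lambda/d$. It tends to $\Sigma^2_{\rm WD}(w_\lambda\ell)$.

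For a cross term between $\lambda$ and $\lambda'$, use the invariance under $\Omega_\lambda\to e^{2\pi i/d_\lambda}\Omega_\lambda$. It shows that the average vanishes unless $d_\lambda$ divides $2t$. For the remaining $t$, the Cauchy-Schwarz inequality bounds the average by $2d$. The sum of $1/t^2$ over these $t$ is $O(d_\lambda^{-2})$. Each cross term is thus $O(d/d_\lambda^2)$ and tends to zero. ∎

### G. Dependence on bonds and boundary conditions

In Eq. (6), the bonds and boundary conditions enter only through $\Gamma$. For example, adding all diagonals to an open $3\times3$ lattice raises the bond number from 12 to 20. It leaves $\Gamma$ unchanged, and with it the limiting statistics.

Other additions enlarge $\Gamma$. The open $2\times3$ lattice with all diagonals has $|\Gamma|=16$ and $\sum_\lambda\dim E_\lambda=12$. These are the twelve subblocks identified in Ref. [6], and Theorem 1 proves that this list is complete for $N\ge36L^2$. With all diagonals, the $2\times2$ lattice and the periodic $2\times3$ and $3\times3$ lattices are complete graphs. Their groups are $S_4$, $S_6$ and $S_9$.

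Suppose all blocks are real and are merged. Equations (5) and (6) give the limiting bound

$$|\Sigma^2(\ell)-\ell|\le\ell^2\sum_\lambda w_\lambda^2=\ell^2\,\frac{|\Gamma|}{\big(\sum_\lambda\dim E_\lambda\big)^2}.\tag{12}$$

For $S_L$, the sum of the dimensions equals the number of solutions of $\gamma^2=1$. This number is $10$, $76$ and $2620$ for $L=4$, $6$ and $9$. The corresponding coefficients of $\ell^2$ are about $0.24$, $0.125$ and $0.053$. For large $L$, the coefficient is $O(\sqrt L\,e^{-2\sqrt L})$ [22].

At maximal connectivity the merged number variance therefore tends to the Poisson law, although each individual block has exact Wigner-Dyson statistics.

## IV. Discussion and conclusions

We have determined all parameter-independent symmetries of the uniform BHM, and the Lie algebra generated by its two terms, for every connected lattice above a particle threshold of optimal order. No choice of bonds reduces this algebra below $\mathfrak{sl}(M_\lambda)$ in any block. Under long random modulation, a fully connected lattice is consequently no more regular than a sparse one. Its Poisson-like statistics then arise entirely from merging blocks.

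These results have definite limits. We have not proved Wigner-Dyson statistics for the static Hamiltonian, nor excluded conserved quantities that depend on $U/J$. Theorem 2 cannot imply static chaos by itself, since it also covers the integrable two-site model. Our threshold lies above the particle numbers used in Ref. [6], and we give no rate of convergence in $K$. Whether the fully reduced static blocks become more regular with connectivity remains open. Above the threshold, Theorem 1 identifies the blocks on which that question should be tested.

Experimentally, the protocol of Eq. (3) requires only a global modulation of the interaction, with no disorder, superlattice or site addressing. It thus offers a way to realize the COE with interacting bosons on a lattice of any connectivity.
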